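\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{sublemma}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\loss}{loss}
\newcommand{\del}{\backslash}

\begin{document}
\sloppy
\begin{abstract}
The density of a matroid is its number of points divided by its rank. We prove that, whenever $t>u>0$, every matroid of density at least $t$ has a minor of bounded size and density greater than $u$. Hence, for each $k$, excluding finitely many of the minor-minimal simple matroids that cannot be covered by $k$ independent sets guarantees that a simple matroid can be covered by $k+1$. We also prove that, if $h$ is the extremal function of a linearly dense minor-closed class, then $h(n)/n$ converges, and its limit is approached by subclasses of bounded path-width. These results establish asymptotic forms of conjectures of Campbell, Grace, Oxley, and Whittle, and of Geelen, Gerards, and Whittle. They require no assumption of representability.
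\end{abstract}

\title{Dense matroids have small dense minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
For matroid terminology not explained here, see Oxley~\cite{Ox}. Let $\varepsilon(M)$ be the number of points of a matroid $M$. The \emph{density} of $M$ is $\varepsilon(M)/r(M)$, taken to be $0$ in rank zero. A matroid is \emph{strictly $u$-density-critical} if it is minor-minimal with density greater than $u$. By a theorem of Edmonds~\cite{Ed}, for a positive integer $k$, the strictly $k$-density-critical matroids are the minor-minimal simple matroids that cannot be covered by $k$ independent sets.

Campbell, Grace, Oxley, and Whittle~\cite{CGOW} found all ten such matroids for $k=2$. They conjectured that, for every $u$, only finitely many matroids are strictly $u$-density-critical. Equivalently, density greater than $u$ is always witnessed by a minor of bounded size. We prove this when the density exceeds $u$ by any fixed amount.

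\begin{theorem}\label{main}
For all real numbers $t>u>0$, there is a finite set of strictly $u$-density-critical matroids such that every matroid of density at least $t$ has a minor isomorphic to one of them.
\end{theorem}

Combined with Edmonds's theorem, this gives the conjecture on coverings at the cost of one independent set.

\begin{corollary}
For each positive integer $k$, there is a finite set of minor-minimal simple matroids that cannot be covered by $k$ independent sets such that every simple matroid with no minor in this set can be covered by $k+1$ independent sets.
\end{corollary}

For a minor-closed class $\cM$, let $h_\cM(n)$ be the maximum number of points in a member of rank at most $n$. The class is \emph{linearly dense} if $h_\cM(n)=O(n)$, and its \emph{limiting density} is then $\Delta(\cM)=\limsup h_\cM(n)/n$. Geelen, Gerards, and Whittle~\cite[Conjectures 7.6--7.8]{GGW} conjectured that $h_\cM(n)/n$ has a rational limit, that $h_\cM$ is eventually linear plus periodic, and that it is attained by a subclass of bounded path-width. Kapadia~\cite{Ka} proved this for classes of bounded branch-width over a finite field. Kapadia and Norin~\cite{KN} proved rationality and periodicity for graphs, answering a question of Eppstein~\cite{Ep}. For general matroids, even the existence of the limit appears to have been open.

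\begin{theorem}\label{limit}
Let $\cM$ be a linearly dense minor-closed class. Then $h_\cM(n)/n$ converges. Moreover, for each $u<\Delta(\cM)$, there is a minor-closed subclass of $\cM$ with bounded path-width and limiting density at least $u$.
\end{theorem}

We do not prove the exact conjectures. Finiteness with no gap between $t$ and $u$ remains open, as does the rationality of $\Delta(\cM)$.

As noted in \cite{CGOW}, finiteness holds in every well-quasi-ordered class, but linearly dense classes of matroids can contain infinite antichains. For graphs, our theorems also follow from the existence of small separators. This fails for matroids too. If $G$ is a cubic expander of large girth, then $M^*(G)$ has density close to $3$ and has no balanced separation of sublinear order, while its small restrictions have density less than $2$.

Our proof shows that such examples arise only from large graphic or bicircular cliques in the dual, and then exploits those cliques. Section~\ref{sep} finds small separations when there are no such cliques. Section~\ref{clique} uses such a clique to reconnect many small pieces of the matroid with almost no loss of density. Section~\ref{proofs} combines the two cases.

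\section{Preliminaries}
Throughout, $\cM$ is a linearly dense minor-closed class, and $\tau\ge2$ is an integer with $\varepsilon(M)\le\tau r(M)$ for all $M$ in $\cM$. Implicit constants may depend on $\cM$.

We write $X+e$ for $X\cup\{e\}$. Given sets $Y_1,\dots,Y_m$, we write $Y$, $Y_I$, $Y_{<i}$, and $Y_{-i}$ for the unions of the $Y_j$ over all $j$, over $j\in I$, over $j<i$, and over $j\ne i$, respectively. When convenient, contracted elements are retained as loops. A set $X$ is \emph{connected in $M$} if $M|X$ is connected. Put $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$ and $\lambda(X)=\sqcap(X,E-X)$. We often use two consequences of submodularity. If the $Y_i$ are mutually skew, then $\sqcap(Y,A)\ge\sum_i\sqcap(Y_i,A)$. If $C$ is skew to $D$, then $\sqcap_{M/C}(X,D)\ge\sqcap_M(X,D)$.

We need four known theorems. The first is due to Geelen and Whittle~\cite{GW}, and the second to Geelen and Kabell~\cite{GK}. Here $B(K_m)$ is the bicircular matroid of $K_m$.

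\begin{theorem}\label{gw}
For each $m$, the class of matroids with no $U_{2,m}$- or $M(K_m)$-minor is linearly dense.
\end{theorem}

\begin{theorem}\label{gk}
\textup{(i)} For each $m$, every matroid of sufficiently large rank with no two disjoint cocircuits has a $U_{m,2m}$-, $M(K_m)$-, or $B(K_m)$-minor.

\textup{(ii)} For $1\le a<b$, a rank-$r$ matroid with no $U_{a+1,b}$-minor is a union of at most $\binom{b-1}{a}^r$ sets of rank at most $a$.
\end{theorem}

The third is Tutte's Linking Theorem, in the form of \cite[Theorem 8.5.7]{Ox}. Recall that $\kappa(X,Y)=\min\{\lambda(A):X\subseteq A\subseteq E-Y\}$.

\begin{theorem}\label{link}
For disjoint sets $X$ and $Y$ in a matroid $M$, there is a set $C$ that is independent in both $M/X$ and $M/Y$ and satisfies $\sqcap_{M/C}(X,Y)=\kappa_M(X,Y)$.
\end{theorem}

The last is due to Plotkin, Rao, and Smith~\cite{PRS}.

\begin{theorem}\label{prs}
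For all positive integers $l$ and $h$, an $n$-vertex graph has either a $K_h$-minor whose branch sets induce subgraphs of diameter $O(l\log n)$, or a set of $O(n/l+lh^2\log n)$ vertices whose deletion leaves no component with more than $2n/3$ vertices.
\end{theorem}

A \emph{framed clique} consists of a basis, whose elements are \emph{joints}, together with, for each pair of joints, one \emph{edge} forming a triangle with them. Call $\cM$ \emph{loose} if every member of sufficiently large corank has two disjoint circuits.

\begin{lemma}\label{notloose}
If $\cM$ is not loose, then it contains duals of framed cliques of every rank.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{gk}(i) to the duals. Linear density excludes $U_{m,2m}$ for large $m$. The matroid $M(K_m)$ is a framed clique, and contracting the edges of a triangle of $K_m$ from $B(K_m)$ leaves a framed clique of rank $m-3$ as a restriction.
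\end{proof}

For a sequence of matroids, \emph{bounded} means bounded along the sequence, and \emph{many} means a number tending to infinity. We pass to subsequences freely.

\begin{lemma}\label{skew}
Given many sets of bounded rank, there is a set $D$ of bounded rank such that many of the sets are mutually skew after $D$ is contracted.
\end{lemma}

\begin{proof}
If a maximal mutually skew subfamily has bounded size, contract its union. This lowers the rank of every other set, so induction applies.
\end{proof}

Davies et al.~\cite{DHKMU} used linear density to find small circuits by a packing argument. We need an elementary statement of the same kind.

\begin{lemma}\label{short}
Let $M\in\cM$ have $n$ elements and a basis $B$, and let $4\le g\le n$. There is a subset $Q$ of $E-B$ of size $O(n\log n/g)$ such that each $x$ in $E-(B\cup Q)$ is in a circuit $C_x\subseteq B\cup Q+x$ with $|C_x|\le g$.
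\end{lemma}

\begin{proof}
At most $n^3$ circuits lie in sets of the form $B+x+y$. A random choice gives a subset $B'$ of $B$ of size $O(n\log n/g)$ meeting all those that have more than $g$ elements. Let $Q$ be the ground set of a simplification of $M/(B-B')\del B'$. Then $|Q|\le\tau|B'|$. Each remaining $x$ is a loop of this minor or is parallel to a member of $Q$, and the corresponding circuit of $M$ avoids $B'$.
\end{proof}

\section{The separations in a loose class}\label{sep}
In this section, $\cM$ is loose. Fix an integer $a>2\tau$ such that every member of corank at least $a$ has two disjoint circuits. We prove the following.

\begin{theorem}\label{separator}
Every member of $\cM$ with $n$ elements, where $n$ is large, has a set $X$ with $n/4\le|X|\le3n/4$ and $\lambda(X)=O(n/\log^4n)$.
\end{theorem}

Let $Y$ be connected in $M/D$. A \emph{reduction} of $Y$ is obtained by contracting a subset of $Y$ that is independent in $M/D$, and deleting another subset, so that what remains is still connected modulo $D$. By a theorem of Tutte~\cite[Theorem 4.3.1]{Ox}, each element of a connected matroid can be deleted or contracted without destroying connectivity.

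\begin{lemma}\label{reduce}
In any matroid $M$, let $Y$ be connected in $M/D$ with $\sqcap(Y,D)\ge a$. Then $Y$ has a reduction $R$ that is independent and has nullity $a$ modulo $D$.

Modulo $D$, there are sets $\emptyset=R^0\subset R^1\subset\dots\subset R^a=R$, with $R^k$ of nullity $k$, and lists $\mathcal W^1,\dots,\mathcal W^a$ with the following property. The list $\mathcal W^k$ consists of $k$ circuits of $R^k$, none of which is contained in $R^{k-1}$ or in the union of its predecessors in that list.
\end{lemma}

\begin{proof}
Take a minimal reduction $R$ with $\sqcap(R,D)\ge a$. Contracting an element of $R$ preserves this local connectivity, so it destroys connectivity modulo $D$. Deleting the element therefore preserves connectivity and lowers $\sqcap(R,D)$. Thus $\sqcap(R,D)=a$ and each element is a coloop of the restriction to $R$.

In a connected matroid, a proper connected restriction can be enlarged to one whose nullity is greater by one, by adding a fundamental circuit. This gives connected sets $R^k$. Choose $e\in R^k-R^{k-1}$, and build $R^k$ in the same way from a circuit containing $e$. At each stage, record a circuit containing $e$ and a new element. This gives $\mathcal W^k$.
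\end{proof}

\begin{lemma}\label{primal}
Let $M\in\cM$. Suppose that, for each $i\le m$, the set $Y_i$ is connected in $M/(D\cup Y_{<i})$ and $\sqcap(Y_i,D)\ge a$. Then $m\le r(D)^a$.
\end{lemma}

\begin{proof}
Suppose not. We may take $D$ to be independent. For each $i$, we can contract all but $a$ elements of $D$ and keep $\sqcap(Y_i,D)\ge a$. So we may assume that $|D|=a$ and that $\sqcap(Y_i,D)=a$ for more than $\tau a$ indices, which we call good.

For $i=1,\dots,m$ in turn, contract a basis of $Y_i$ in $M/(D\cup Y_{<i})$. These contractions are skew to $D$. At each good index, we produce a new point in $\cl(D)$ as follows. Take $R$ as in Lemma~\ref{reduce} in the current matroid. Modulo $D$, it has at least $a(a+1)/2>\tau a$ circuits. As $R$ is independent, at most one of these becomes dependent on contracting any given point of $\cl(D)$. There are at most $\tau a$ such points, so some circuit $W$ is dependent modulo none of them. Choose $x\in W$, and extend the set contracted in the reduction, together with $W-x$, to the required basis. Then $x$ becomes a new point of $\cl(D)$. We end with more than $\tau a$ points in rank $a$, a contradiction.
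\end{proof}

\begin{lemma}\label{dual}
Let $Y_1,\dots,Y_m$ be disjoint, mutually skew, connected sets in a member $M$ of $\cM$. Suppose that $Z\subseteq\cl(Y)-Y$ and $r_{M/Y_{-i}}(Z)\ge a$ for all $i$. Then $m$ is bounded by a function of $|Z|$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, after contracting some of the $Y_i$, we may assume that $|Z|=a$. Let $N=(M|(Y\cup Z))^*$. Then $Z$ is independent in $N$, the $Y_i$ are the components of $N/Z$, and $\sqcap_N(Y_i,Z)=a$. Replace each $Y_i$ by a reduction $R_i$ as in Lemma~\ref{reduce}. Independently for each $i$, choose uniformly a circuit $W_i$ from its lists, take $x_i\in W_i$, and contract $W_i-x_i$. The contractions made in $Y_i$ are skew to $Z\cup Y_{-i}$. The elements $x_i$ now lie in $\cl(Z)$.

Fix sets $J_1,J_2$, each of fewer than $a$ indices, and condition on the choices for $J_1\cup J_2$. Perform those contractions, and let $F_h=\{x_j:j\in J_h\}$. For any other $i$, the element $x_i$ ends up in $\cl(F_h)$ exactly when $W_i$ is dependent modulo $F_h$. In that case, $W_i$ is a circuit modulo $F_h$.

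The set $R_i$ has nullity less than $a$ modulo each $F_h$. Choose $k$ least so that $R_i^k$ has nullity less than $k$ modulo both $F_1$ and $F_2$. Then $R_i^{k-1}$ has nullity $k-1$ modulo one of them, say $F_1$. So every member of $\mathcal W^k$ is independent modulo $F_1$. Some member is also independent modulo $F_2$, since otherwise the nullity would be $k$. Thus $x_i\notin\cl(F_1)\cup\cl(F_2)$ with probability at least $a^{-2}$, independently for different $i$.

If $m$ is large, then $m^{2a}(1-a^{-2})^{m-2a}<1$. So, for some choice, $\{x_1,\dots,x_m\}$ is not a union of two sets of rank less than $a$. This minor of $M^*$ has rank $a$ and no two disjoint cocircuits, contrary to the choice of $a$.
\end{proof}

Given $Y_1,\dots,Y_m$, say that $R$ \emph{sees $i$} in $M$ if $r_{M/Y_{-i}}(R)>r_{M/Y}(R)$, that is, if $R$ is not skew to $Y_i$ in $M/Y_{-i}$.

\begin{lemma}\label{channel}
Let $m$ be sufficiently large in terms of $s$. Suppose that $R$ is connected in $M/Y$ and sees every $i\le m$. Then we can contract a subset of $R$ that is independent in $M/Y$ so that, for some set $I$ of $s$ indices, either
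\begin{itemize}
\item[(i)] some $x\in R$ lies in $\cl(Y)-\cl(Y_{-i})$ for all $i\in I$; or
\item[(ii)] $R-\cl(Y)$ has elements $d$ and $z_i$ $(i\in I)$ with $z_i\in\cl(Y+d)-\cl(Y_{-i}+d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to a minimal reduction of $R$ that sees every index. After a basis of $R$ modulo $Y$ is contracted, each index is seen by a single element. So either (i) holds or $|R|\ge m/s$. Assume the latter.

As in Lemma~\ref{reduce}, for each $e\in R$, the set $R-e$ is connected in $M/Y$ and fails to see some index $i(e)$. Then $e$ is a coloop of $R$ in $M/Y_{-i(e)}$. Moreover, $M/Y_{-i(e)}$ and $M/Y$ agree on $R-e$, so $e$ is the only such coloop. Hence the indices $i(e)$ are distinct.

Being large and connected, $(M/Y)|R$ has a circuit or cocircuit with more than $s$ elements~\cite{LO}. For a circuit, contract all but one of its elements to get (i). For a cocircuit, contract a basis of the complementary hyperplane, let $d$ be in the cocircuit, and put $z_{i(e)}=e$ for its other elements. This gives (ii).
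\end{proof}

The next lemma excludes a matroid analogue of a large complete bipartite minor.

\begin{lemma}\label{biclique}
There is an integer $m$ for which no $M\in\cM$ has sets $Y_1,\dots,Y_m,R_1,\dots,R_m$, each with at least two elements, such that
\begin{itemize}
\item[(i)] the $Y_i$ are connected and mutually skew; and
\item[(ii)] each $R_j$ is connected in $M/(Y\cup R_{<j})$ and sees every index in $M/R_{<j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $b=2a^2$, and suppose that the sets exist with $m$ large. For $j=1,\dots,2a+2b$, apply Lemma~\ref{channel} to $R_j$ in $M/R_{<j}$, each time contracting those $Y_i$ whose indices are discarded. A large index set $I$ remains. Round $j$ supplies a contracted set $C_j$ and either an element $x_j$, or elements $d_j$ and $z_{ij}$.

Extend $C_j$, together with $d_j$ if it exists, to a basis of $R_j$ in $M/(Y\cup R_{<j})$. The union of these bases is independent modulo $Y$. Contract all of it except the set $D$ of the elements $d_j$. Call the resulting matroid $M_1$, and put $M_2=M_1/D$.

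In $M_2$, the remaining $Y_i$ are connected and mutually skew, and they span all the $x_j$ and $z_{ij}$. For fixed $i$, these elements, one from each round, are independent in $M_2/Y_{-i}$. Indeed, the element from round $j$ is outside the span of $Y_{-i}\cup R_{<j}\cup C_j$ and $d_j$, and the further contractions are skew to this span together with $Y_i$. By Lemma~\ref{dual}, fewer than $a$ rounds supply an $x_j$. Thus the set $Z_i$ of all $z_{ij}$ satisfies $|Z_i|=|D|>a+2b$. As $Z_i$ spans $D$ in $M_1/Y$, it is independent there.

\begin{sublemma}\label{junk}
After contracting more of the $Y_i$, while keeping $I$ large, we may assume that $r_{M_2/Y_i}(Z_i)\le b$ for all $i\in I$.
\end{sublemma}

Choose a basis $B_h$ of each $Y_h$. Fix $i$, and let $\rho_i(J)=r_{M_2/Y_{I-J}}(Z_i)$. This is the rank of $B_J$ in $(M_2|(B\cup Z_i))^*$. The last matroid has rank $|Z_i|$ and has no $U_{a+1,a+3}$-minor. By Theorem~\ref{gk}(ii), it is covered by boundedly many sets of rank at most $a$. By Lemma~\ref{dual}, all but boundedly many $h$ have $\rho_i(\{h\})<a$, and then $B_h$ is spanned by fewer than $a$ of the covering sets. Hence any large set of indices has a large subset $J$ with $\rho_i(J)\le a^2$.

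Iterating gives a long list of indices in which, for each $i$, the later indices have $\rho_i$-value at most $a^2$. Repeating this within the list in reverse order gives the same bound for the earlier indices. This proves \ref{junk}.

It follows that every subset $Z$ of $Z_i$ satisfies
\begin{equation}\label{two}
\sqcap_{M_2}(Z,Y_i)\ge|Z|-b\quad\text{and}\quad\sqcap_{M_1}(Y_i\cup Z,D)\ge|Z|-b.
\end{equation}
We choose sets $P_1,P_2,\dots$, each of the form $Y_i\cup Z_i'$ with $Z_i'\subseteq Z_i$. At step $k$, at most $k|D|$ of the unused $Y_i$ fail to be skew to $P_{<k}$ in $M_2$. Take one that is skew, and let $P_k$ be the component of $(M_2/P_{<k})|(Y_i\cup Z_i)$ containing $Y_i$. The first inequality in (\ref{two}) persists in $M_2/P_{<k}$, so $|Z_i-Z_i'|\le b$. The second then gives $\sqcap_{M_1}(P_k,D)\ge a$. After more than $|D|^a$ steps, we contradict Lemma~\ref{primal}.
\end{proof}

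\begin{proof}[Proof of Theorem~\ref{separator}]
Let $M\in\cM$ have $n$ elements. Apply Lemma~\ref{short} with $g=\log^5n$, and put $K=\log^9n$. Choose an independent set $D$ maximizing $\sum_x\sqcap(C_x,D)-K|D|$, and let $N=M/D$. Then $|D|\le n/\log^4n$ and $\sum_x\sqcap_N(C_x,A)\le Kr_N(A)$ for every set $A$.

A \emph{cell} is a component, with at least two elements, of some $N|(C_x-D)$. Let $\Gamma$ be the graph on $E-D$ in which two vertices are adjacent when they share a cell. Let $L=\lceil\log^{15}n\rceil$, and apply Theorem~\ref{prs} with $l=\lceil\log^{13}n\rceil$ and $h=L^{28a+41}$.

Suppose we obtain a separator. It gives a partition $(X,X')$ of $E-D$ with $n/4\le|X|\le3n/4$ such that only $O(Kn/l)$ of the $C_x$ have a cell meeting both sides. For each other $x$ outside $D$, some circuit of $N$ within $C_x$ contains $x$ and lies on one side. No other of these circuits contains $x$. Comparing the nullities of $X$, $X'$, and $N$ gives $\lambda_N(X)\le|Q|+|D|+O(Kn/l)$. Hence $\lambda_M(X)=O(n/\log^4n)$, as required.

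So assume that $\Gamma$ has a $K_h$-minor with branch sets of diameter less than $L$. We work in $N$, and construct the sets excluded by Lemma~\ref{biclique}. A set $A$ \emph{damages} a cell that is not skew to $A$, and it damages every vertex in such a cell. So $A$ damages at most $Lr(A)$ cells and at most $L^2r(A)$ vertices. Moreover, for every set $T$,
\begin{equation}\label{damage}
A\text{ damages at most }L^2\sqcap(T,A)\text{ cells contained in }T.
\end{equation}
Indeed, a maximal mutually skew family of these cells has at most $\sqcap(T,A)$ members, and its union damages them all.

Reserve $L^{15}$ branch sets as \emph{ends}. From the others, form $L^{28a+32}$ disjoint \emph{groups}, each with one \emph{centre} and $L^8$ \emph{legs}. In each leg, choose a root adjacent to the centre. Trim the leg to a union of shortest paths from its root, one to a neighbour of each end. Trim the centre to a connected set of at most $L^9$ vertices that is adjacent to every root. For each group, let $Y$ be the union of the cells meeting its centre, and let $T$ be the union of the cells meeting the group. Then $|Y|\le L^{11}$ and $|T|\le L^{27}$. Both sets are connected in $N/A$ if $A$ damages no vertex of the group.

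Call a group \emph{bad for $A$} if $A$ damages one of its vertices or $\sqcap(T,A)\ge a$. If $r(A)\le L^{28}$, then at most $L^{28a+31}$ groups are bad for $A$. Otherwise, we could greedily choose more than $r(A)^a$ groups with $\sqcap(T,A)\ge a$, each undamaged by the union of $A$ and the earlier sets $T$, contrary to Lemma~\ref{primal}.

Let $m$ be as in Lemma~\ref{biclique}. We find a set $O$ of rank at most $amL^{11}$, and $m$ groups, such that $Y_1,\dots,Y_m$ are mutually skew in $N/O$ and group $i$ is not bad for $O\cup T_{<i}$. Start with $O=\emptyset$, and choose groups greedily. If we are stuck before reaching $m$, add the chosen sets $Y_i$ to $O$ and start again. Each restart increases $\sqcap(Y,O)$ for all but $L^{28a+31}$ groups. After $a$ restarts, too many groups would be bad for $O$. So the construction succeeds. Summing the inequalities $\sqcap(T_i,O\cup T_{<i})<a$, we deduce that $\sqcap(T_i,O\cup T_{-i})<am$ for all $i$.

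From now on, $Y=Y_1\cup\dots\cup Y_m$. We construct $R_1,\dots,R_m$, each of size at most $L^3$. Given $R_{<j}$, put
\[A=O\cup Y\cup R_{<j}\quad\text{and}\quad A_i=O\cup Y_{-i}\cup R_{<j}.\]
Since $r(A)\le L^{12}$, some end has no vertex damaged by $A$. Fix a vertex $v$ in it. Since $\sqcap(T_i,A_i)\le L^4$, it follows by (\ref{damage}) that some leg of group $i$ has no vertex damaged by $A_i$. Take a path of length at most $2L$ from $v$, through the end and this leg, to the centre, and choose a cell containing each of its edges.

All these cells are skew to $A_i$. The first is skew to $A$, but the last meets $Y_i$. Let $P$ be the first that is not skew to $A$, and let $P'$ be the component of $P$ in $N/A$ containing the vertex of the path that $P$ shares with the preceding cell. Then $P'$ is not skew to $Y_i$ in $N/A_i$. Otherwise, $P'$ would be skew there to $Y_i\cup(P-P')$, so the connectivity of $P$ would give $P'=P$, making $P$ skew to $A$.

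Let $R_j$ be the union, over all $i$, of $P'$ and the cells preceding $P$. Then $R_j$ is connected in $N/A$, sees every index in $N/(O\cup R_{<j})$, and has at most $2mL^2\le L^3$ elements. Thus $N/O$ contradicts Lemma~\ref{biclique}.
\end{proof}

\section{The matroids whose duals have large clique minors}\label{clique}
In a simple matroid $M$, a \emph{$u$-block} is a non-empty set $X$ with $|X|\ge ur(X)$. For $C\subseteq X$, put
\[\loss(C,X)=|X|-\varepsilon((M|X)/C).\]
This does not decrease when $X$ is enlarged. Condition (ii) below is essentially Kapadia's notion of a pruned sequence~\cite{Ka}.

\begin{theorem}\label{blocks}
Let $t>u>0$, and let $M_1,M_2,\dots$ be simple members of $\cM$ such that
\begin{itemize}
\item[(i)] $M_k^*$ has a framed clique of rank $k$ as a minor;
\item[(ii)] $\loss(C,E(M_k))\ge t|C|$ for every independent set $C$ with $|C|\le k$; and
\item[(iii)] for each $w$, there is an $n$ such that no $M_k$ has $n$ disjoint sets $X$ with $|X|\ge n$ and $\lambda(X)\le w$.
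\end{itemize}
Then, along a subsequence, $M_k$ has a simple minor with many disjoint $u$-blocks of bounded size.
\end{theorem}

\begin{proof}
Write $M=M_k$, and let $K$ be the framed clique, with ground set $T$. We first find many small pieces whose contraction loses many points, then attach them to $K$, and finally use $K$ to join them in a chain. Whenever we have many pieces, we keep few enough that their number grows as slowly with $k$ as we require.

Call a set $A$ \emph{weak} if $T-A$ spans $K$. In that case, $r_K(A\cap T)\le\lambda(A)$. No two hyperplanes cover $K$, so $A$ is weak whenever $r_K(A\cap T)<k$. Define
\[\theta(X)=\min\{\lambda(A):A\text{ is weak and contains }X\}.\]
Truncated at $\lfloor k/2\rfloor$, this is a matroid rank function, by the submodularity of $\lambda$. It is an instance of the tangle matroid of \cite{GGRW}. All values we use are below the truncation. The $\theta$-closure $\overline X$ of $X$ is the largest weak set containing $X$ with $\lambda(\overline X)=\theta(X)$. It is a flat of $M$.

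A \emph{system} consists of a $\theta$-closed set $U$ with $\theta(U)$ bounded and, for many $i$, disjoint sets $C_i,P_i,Q_i$ of bounded size. With $S_i=P_i\cup Q_i$ and $X_i=\overline{U\cup S_i}$, we require the following.
\begin{itemize}
\item[(S1)] $\theta(U\cup S)=\theta(U)+\sum_i|S_i|$.
\item[(S2)] $C_i$ is independent in $M/(E-X_i)$, and $C_i\cup S_i$ is a basis of $X_i-U$ in $M/U$.
\item[(S3)] In $M/(U\cup C_i)$, the set $P_i$ is a basis of a connected subset of $X_i$, and each $x\in Q_i$ has a \emph{mate} in $\cl(P_i+x)$ that is in neither $\cl(P_i)$ nor $\cl(\{x\})$.
\end{itemize}
The sets $X_i-U$ are disjoint and have bounded connectivity. By (iii), we may assume that they have bounded size. So we may assume that $p=|P_i|$, $q=|Q_i|$, $|C_i|$, and the \emph{value}
\[v=\loss(C_i\cup P_i,X_i)-u|C_i\cup P_i|\]
depend on neither $i$ nor $k$.

Suppose that $U'\supseteq U$ is $\theta$-closed and $\theta(U'\cup S_i)=\theta(U')+|S_i|$. Then $X_i\cap U'=U$, and equality holds in the submodular inequality for $\lambda$ on $X_i$ and $U'$. Hence $X_i$ and $U'$ are skew in $M/U$. In particular, the $X_i$ are mutually skew in $M/U$.

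\begin{sublemma}\label{system}
There is a system with $p\ge1$ and $v>u\min\{q,4\}$.
\end{sublemma}

We first show how to enlarge a system. Suppose that a $\theta$-closed set $U'\supseteq U$ and sets $S_i'\supseteq S_i$ satisfy (S1), where $\theta(U')$ is bounded and $|S_i'-S_i|\le1$. Put $X_i'=\overline{U'\cup S_i'}$. By the last paragraph, $C_i\cup S_i'$ is independent in $M/U'$.

In $M/C_i$, the set $U'\cup S_i'$ spans $X_i$. So, in computing $\kappa_{M/C_i}(U'\cup S_i',E-X_i')$, we need only consider sets containing $X_i-C_i$. By (S2), contracting $C_i$ does not change the connectivity of a superset of $X_i$. Thus this $\kappa$ equals $\lambda(X_i')$. Take a maximal set $F_i$ as in Theorem~\ref{link}, and put $C_i'=C_i\cup F_i$. In $M/C_i'$, each element of $X_i'$ is spanned by $U'\cup S_i'$ or by $E-X_i'$. In the second case, it is also spanned by $U'\cup S_i'$, as otherwise the local connectivity would exceed $\lambda(X_i')$. So (S2) holds for the new sets, which are bounded for many $i$ by (iii).

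Let $X_i^+$ be any set with $X_i\subseteq X_i^+\subseteq\cl(U\cup C_i\cup S_i')$. The matroids $M/(U\cup C_i)$ and $M/(U'\cup C_i')$ agree on $X_i^+$, so the old instances of (S3) persist. Moreover, $F_i$ is skew to both $X_i^+$ and $E-X_i'$, and $X_i'$ is a flat. Hence, for $P\subseteq X_i^+$,
\begin{equation}\label{gain}
\loss(C_i'\cup P,X_i')\ge\loss(F_i,E)+\loss(C_i\cup P,X_i^+)\ge t|F_i|+\loss(C_i\cup P,X_i^+).
\end{equation}
Start with $U=\overline\emptyset$ and all other sets empty, and enlarge by taking the $P_i$ to consist of distinct single joints of $K$. This gives a system with $p=1$, $q=0$, and $v\ge-u$.

Put $\eta=\min\{1,t-u\}$, and consider a system with $v<\eta p$. By (ii), for each $i$, two elements $x_i,y_i$ outside $X_i$ are parallel in $M/(C_i\cup P_i)$. They are not parallel in $M/(U\cup C_i)$. For otherwise, as $C_i\cup P_i+x_i$ is independent in $M/U$, they would be parallel in $M/C_i$ and hence, by (S2), in $M$.

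Apply Lemma~\ref{skew} to the sets $S_i+x_i$ in the $\theta$-matroid with $U$ contracted. Only boundedly many $S_i$ become dependent. We obtain a $\theta$-closed set $U'\supseteq U$ with $\theta(U')$ bounded such that, for many indices, one of two cases occurs.

In the first case, $U'$ and the $S_i$ satisfy (S1), and $x_i\in\overline{U'\cup S_i}$. Enlarge the system, keeping $P_i$ and $Q_i$. If $F_i\ne\emptyset$, then (\ref{gain}) shows that $v$ increases by at least $t-u$. If $F_i=\emptyset$, then $v$ increases by at least $1$, since $x_i,y_i\in X_i'$.

In the second case, $U'$ and the sets $S_i+x_i$ satisfy (S1). Take $X_i^+=X_i+x_i+y_i$. We may add $x_i$ to $Q_i$, with mate $y_i$, increasing $v$ by at least $1$. If $q=0$, we may instead add $x_i$ to $P_i$, decreasing $v$ by at most $u$. Then (S3) holds because the fundamental circuit of $y_i$ contains $x_i$ and meets the old $P_i$.

Fix an integer $p_0>4u/\eta$. While $v\le0$ and $p<p_0$, repeat this step, using the second option so that $q$ stays zero. If $v$ becomes positive, we are done. Otherwise, $p$ reaches $p_0$, and we continue with the first option until $v>4u$. The number of steps is bounded, so \ref{system} holds.

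Fix such a system, with $n$ indices. As usual, $X$, $C$, and $S$ denote unions over all indices.

\begin{sublemma}\label{attach}
The matroid $M^*$ has a minor $N_1$ whose ground set is the disjoint union of $X$ and a set $T_1$, such that $N_1|T_1$ is a framed clique and $\lambda_{N_1}(X)\ge|S|-O(1)$.
\end{sublemma}

Put $w=\theta(X)\ge|S|$, and fix deletions and contractions producing $K$ from $M^*$. Perform as many of these as possible outside $X$ while keeping $\theta(X)=w$, where $\theta$ is defined by $K$ in the current minor. Call the result $N$. If $e\in E(N)-(X\cup T)$, then removing $e$ creates a weak set $A\supseteq X$ of connectivity less than $w$. So $\lambda_N(A+e)\le w$. Thus $\overline X$, taken in $N$, contains $E(N)-T$, and $K=(N/F)|T$ for some $F\subseteq\overline X$.

The set $\overline X\cap T$ has rank at most $w$ in $K$, so it is spanned there by at most $2w$ joints. Let $J$ be the set of the other joints, and let $T'$ be the framed clique on $J$. Since $\sqcap_N(T',F)\le w$, we have $r_{N/J}(T')\le w$.

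Order $J$. An increasing sequence $j_1<j_1'<\dots<j_s<j_s'$ determines $s$ edges $j_hj_h'$. By Ramsey's Theorem, $J$ has a subset $J'$ of size $3w+4$ in which, for $s\le w+2$, the rank of these edges in $N/J$ depends only on $s$. So $N$ has a $U_{\rho,w+2}$-minor formed by such edges, for some $\rho\le w$. Then $M$ has a $U_{2,\rho+2}$-minor, so $\rho\le2\tau$.

Let $D$ consist of the set $J_0$ of the first $2\rho$ joints of $J'$ and the $\rho$ edges they determine. Let $T_1$ be the framed clique on $\Pi=J'-J_0$. In $N/D$, it is spanned by $J-J_0$. This set remains independent in $N/(F\cup J_0)$, and $F\cup J_0$ spans $D$ in $N$. Hence $N/D$ and $N/(F\cup J_0)$ agree on $T_1$, so $(N/D)|T_1$ is a framed clique.

If $X\subseteq A\subseteq E(N)-T_1$, then $A$ or its complement is weak. As $|\Pi|\ge w$, either possibility gives $\lambda_N(A)\ge w$. Thus $\kappa_{N/D}(X,T_1)\ge w-6\tau$, and Theorem~\ref{link} proves \ref{attach}.

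Call the elements of $\Pi$ \emph{ports}, and let
\[G=\bigl(N_1\del(U\cup C\cup(T_1-\Pi))\bigr)^*.\]
This is a minor of $M/(U\cup C)$. The ports are coindependent, so $S$ spans $G$. Deleting $T_1-\Pi$ from $N_1$ does not change $\lambda(X)$. In the dual, contracting $C$ does not change it either, by (S2), and contracting $U$ lowers it by at most $\theta(U)$. So $r_G(\Pi)\ge|S|-O(1)$. By restoring edges of $T_1$, we also get the following.

\begin{sublemma}\label{wire}
Let $G'$ be a minor of $G$ whose ports are coindependent. Then $(M/(U\cup C))^*$ has a minor that extends $(G')^*$ by an edge forming a triangle with each pair of ports.
\end{sublemma}

Next we separate the pieces from each other.

\begin{sublemma}\label{unmix}
The matroid $G$ has a minor $\bigoplus_iG_i$, taken over many indices, where $E(G_i)$ consists of $X_i-(U\cup C_i)$ and a set $\Pi_i$ of ports, and both $S_i$ and $\Pi_i$ are bases of $G_i$.
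\end{sublemma}

Take a basis $B$ of $G$ consisting of ports and boundedly many elements of $S$. Apply Lemma~\ref{short} to $G|(B\cup S)$ with $g=\log^2n$, and contract the resulting set $Q$ along with $B\cap S$. Each $S_i$ is now spanned by a set $W_i$ of $O(\log^2n)$ ports. As long as we have contracted only $o(n)$ elements, all but $o(n)$ of the $S_i$ are independent, and we discard the others.

Take a maximal mutually skew family of the $W_i$. If it has fewer than $\sqrt n$ members, contract its union and repeat. Each repetition lowers the rank of every surviving $W_i$, so there are $O(\log^2n)$ repetitions, contracting $o(n)$ elements in all. We end with $\sqrt n$ mutually skew sets $W_i$. In each, contract a subset that extends $S_i$ to a basis of $\cl(W_i)$. Deleting surplus elements gives \ref{unmix}.

Since $S_i$ is still independent, the properties in (S3) hold in $G_i$.

\begin{sublemma}\label{three}
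We may assume that no cocircuit of any $G_i$ contains three ports.
\end{sublemma}

Otherwise, many $G_i^*$ have a minor that is a circuit consisting of three ports and one other element. Use \ref{wire} to add edges pairing these ports according to a simple cubic graph. The ports form a basis of the resulting matroid, and each is in exactly two fundamental circuits. So, in the dual, which belongs to $\cM$, each port forms a triangle with two elements of the complementary basis. These triangles follow the pattern of a subdivision of the cubic graph, and contracting a port contracts the corresponding edge of this pattern. Cubic graphs have arbitrarily large complete minors, so $\cM$ contains arbitrarily large framed cliques. This contradicts linear density and proves \ref{three}.

\begin{sublemma}\label{pairs}
Let $f=\max\{q-4,0\}$. Each $\Pi_i$ has disjoint $f$-element subsets $A_i$ and $B_i$ such that $P_i\cup A_i$ and $P_i\cup B_i$ are independent in $G_i$.
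\end{sublemma}

Any two elements of a connected matroid are in a common cocircuit. So, by orthogonality and \ref{three}, in any connected minor of $G_i$, the ports are independent or form a single circuit.

Form $Z$ by choosing, independently and uniformly for each $x\in Q_i$, either $x$ or its mate. Then $P_i\cup Z$ is a basis. By (S3), the non-loops of $G_i/Z$ form a connected matroid of rank $p$, which therefore has at most $p+1$ ports. As $|\Pi_i|=p+q$, at least $q-1$ ports are in $\cl(Z)$.

A port in $\cl(P_i)$ is never in $\cl(Z)$. Let $\pi$ be any other port, and choose $x\in Q_i$ in its fundamental circuit with respect to $S_i$. If $Z$ and $Z'$ differ only in the choice made for $x$, then $Z\cup Z'$ is independent and $\pi\notin\cl(Z\cap Z')$. So $\pi$ is in at most one of $\cl(Z)$ and $\cl(Z')$. Thus $\pi\in\cl(Z)$ with probability at most $\frac12$. Hence at least $2q-2$ ports lie outside $\cl(P_i)$.

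In $G_i/P_i$, these ports form a rank-$q$ restriction whose components are circuits or coloops. The sum of $2r(W)-|W|$ over its components $W$ is at most $2$. This quantity is zero for a two-element circuit and is at least $r(W)/2$ otherwise. So at least $q-4$ components are two-element circuits. Splitting $f$ of them proves \ref{pairs}.

Number the remaining indices $1,\dots,m$, and restrict each $G_i$ to $S_i\cup A_i\cup B_i$. In its dual, $A_i\cup B_i$ is a basis, and both $Q_i\cup A_i$ and $Q_i\cup B_i$ are spanning. Use \ref{wire} to add and contract edges matching $B_i$ to $A_{i+1}$ for all $i<m$. Contract $A_1\cup B_m$ as well. The result has basis $B_1\cup\dots\cup B_{m-1}$. Working inward from the two ends shows that $Q_{-i}$ spans it for each $i$. Moreover, if $I$ is an interval of $j<m$ indices, then the $S_i$ with $i\notin I$ together have rank at most $(m-j)f$.

Now restrict to $S_1\cup\dots\cup S_m$ and dualize. Redefine $C$ as $C_1\cup\dots\cup C_m$. We obtain a set $F$, avoiding $X_1\cup\dots\cup X_m$ and independent in $M/(U\cup C)$, such that, in $M/(U\cup C\cup F)$,
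\begin{itemize}
\item[(a)] $Q_i\cup P_1\cup\dots\cup P_m$ is independent for each $i$; and
\item[(b)] $r(S_I)\le j(p+q-f)+f$ for each interval $I$ of $j<m$ indices.
\end{itemize}

Put $\sigma=\loss(C_i\cup P_i,X_i)$. By (a), the restriction $M|X_i$ is unchanged by contracting $F$ and any of the sets $C_h\cup P_h$ with $h\ne i$. For a set $I$ of indices, contract the sets $C_i\cup P_i$ with $i\in I$ one after another from $(M/F)|X_I$. Each contraction loses at least $\sigma$ points, and the points of $U$ survive. So $X_I-U$ meets at least $\sigma|I|$ points of $M/F$. By Hall's Theorem, there are $\sigma$-element sets $Z_i\subseteq X_i-U$ whose union is simple in $M/F$.

Let $I$ be an interval of $j<m$ indices. By (S2), contracting the $C_h$ with $h\notin I$ does not change the rank of $Z_I$ in $M/F$. Contracting $U$ then lowers it by at most $\theta(U)$. So (b) gives
\[r_{M/F}(Z_I)\le j\bigl(|C_i|+p+\min\{q,4\}\bigr)+f+\theta(U).\]
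On the other hand, $|Z_I|=j\bigl(u|C_i|+up+v\bigr)$. By \ref{system}, for a sufficiently large constant $j$, the set $Z_I$ is a $u$-block. There are many disjoint intervals of this length, so the theorem follows.
\end{proof}

\section{The small dense minors}\label{proofs}
In this section, we prove Theorems~\ref{main} and~\ref{limit}. The next proof obtains expansion from a concave correction to the density, an idea used for graphs by Shapira and Sudakov~\cite{SS}, among others.

\begin{lemma}\label{window}
Let $t>u>0$ and $n_0\ge1$. There is an $n_1$ such that every member of $\cM$ with rank at least $n_0$ and density at least $t$ has a minor with density at least $u$ and rank between $n_0$ and $n_1$.
\end{lemma}

\begin{proof}
We may increase $n_0$, so assume that $n_0\ge10$ and $1/\log n_0\le(t-u)/2$. Suppose there is a counterexample for every $n_1$. In each, take a minimal minor $M$ whose rank $r$ satisfies
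\[r\ge n_0\quad\text{and}\quad\varepsilon(M)\ge tr-r/\log r.\]
These minors are simple and have density at least $u$, so their ranks tend to infinity. By minimality, every independent set $C$ with $|C|\le r-n_0$ has $\loss(C,E)\ge\frac12(t+u)|C|$.

Let $X$ and $E-X$ have ranks $r_1$ and $r_2$, where $n_0\le r_1\le r_2$. Applying minimality to both restrictions gives
\[t\lambda(X)>\frac{r_1}{\log r_1}+\frac{r_2}{\log r_2}-\frac r{\log r}\ge r_1\Bigl(\frac1{\log r_1}-\frac1{\log r}\Bigr).\]
Either $r_1\le3r/4$ or $\lambda(X)\ge r/2$. In both cases, $\lambda(X)\ge cr_1/\log^2r_1$ for a positive constant $c$.

Rank and size differ by a factor of at most $\tau$. So our sequence satisfies condition (iii) of Theorem~\ref{blocks} and, by Theorem~\ref{separator}, the class of its minors is not loose. By Lemma~\ref{notloose}, a subsequence satisfies all the hypotheses of Theorem~\ref{blocks}, with $\frac12(t+u)$ in place of $t$. The union of $\tau n_0$ of the resulting $u$-blocks has density at least $u$ and has bounded rank that is at least $n_0$, a contradiction.
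\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an integer $m>2t+2$, and let $M$ have density at least $t$. Both $U_{2,m}$ and $M(K_m)$ have density greater than $u$. If $M$ has neither as a minor, then Theorem~\ref{gw} and Lemma~\ref{window} give a simple minor of bounded size and density at least $\frac12(t+u)$. In every case, $M$ has a minor of bounded size and density greater than $u$, and this has a strictly $u$-density-critical minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
We may assume that $\Delta(\cM)>0$. Fix $0<u<u'<t<\Delta(\cM)$. For each $k$, let $M_k$ be a minor-minimal member of $\cM$ with $\varepsilon(M_k)\ge tr(M_k)+k$. Then $M_k$ is simple and satisfies condition (ii) of Theorem~\ref{blocks}. Comparing $M_k$ with $M_k\del X$ shows that $|X|\ge t(r(X)-\lambda(X))$ for every set $X$. We show that $\cM$ has simple members with many disjoint $u$-blocks of bounded size.

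Suppose first that condition (iii) of Theorem~\ref{blocks} fails for some $w$. Then we have many disjoint sets $X$ of unbounded rank with $\lambda(X)\le w$ and density at least $t-o(1)$. Choose $n_0$ with $(u'-u)n_0\ge(\tau+u)w$. By Lemma~\ref{window}, each $X$ contains an independent set $C$ and a set $Z$ of bounded size that, in $M_k/C$, is simple with rank at least $n_0$ and density at least $u'$. Remove at most $w$ elements from each $C$ to make it independent in $M_k/(E-X)$, and contract all of the resulting sets. Each $Z$ is still simple, and its rank has risen by at most $w$. Delete from $Z$ the at most $\tau w$ elements now spanned by $E-X$. The remaining sets are $u$-blocks whose union is simple.

Now suppose that (iii) holds. If the class of minors of the $M_k$ is not loose, then Lemma~\ref{notloose} and Theorem~\ref{blocks} give the blocks. If it is loose, apply Theorem~\ref{separator} repeatedly to restrictions of $M_k$ until all parts have at most $s$ elements, where $s$ is a large constant. Splitting an $m$-element part increases the sum of the ranks by $O(1/\log^4m)$ per element. The sizes decrease geometrically, so the ranks of the final parts sum to $r(M_k)+O(|E|/\log^3s)$. Since $r(M_k)\le|E|/t$, a positive proportion of the elements lie in parts that are $u$-blocks. So the blocks exist in every case.

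By Lemma~\ref{skew}, many of the blocks are mutually skew after a set $D$ of bounded rank is contracted. In the restriction to any union of these blocks, list the elements block by block. Each initial segment has connectivity at most $r(D)$ plus the maximum size of a block. So these restrictions have path-width at most some constant, and they have density at least $u$. Adding a block increases the rank by a bounded amount. Hence the minor-closed class $\cM'$ of members of $\cM$ with at most this path-width satisfies $h_{\cM'}(n)\ge un-O(1)$ for all $n$. Letting $u$ tend to $\Delta(\cM)$ proves both assertions.
\end{proof}

\end{document}
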